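\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\grm{{\mathfrak m}}
\def\grM{{\mathfrak M}}
\def\grn{{\mathfrak n}}
\def\bfgam{{\boldsymbol\gamma}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Pairs of diagonal quartic forms]{Pairs of diagonal quartic forms:\\ a short proof of the asymptotic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Br\"udern and Wooley for pairs of diagonal quartic equations in at least $26$ variables. The argument rests on a small power saving in the twentieth moment of the quartic Weyl sum over minor arcs, and it works under a weaker rank hypothesis.
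\end{abstract}
\maketitle

\section{Introduction}
Fix pairs of integers $(a_j,b_j)\ne(0,0)$ $(1\le j\le s)$, and let $\mathscr N(P)$ count the points $\mathbf x\in\Z^s\cap[-P,P]^s$ with
\begin{equation}\label{system}
a_1x_1^4+\ldots+a_sx_s^4=b_1x_1^4+\ldots+b_sx_s^4=0.
\end{equation}
The circle method predicts that
\begin{equation}\label{limit}
P^{8-s}\mathscr N(P)\to\mathfrak I\mathfrak S\qquad(P\to\infty).
\end{equation}
Here, writing $\Lambda_j=\Lambda_j(\alpha,\beta)=a_j\alpha+b_j\beta$, and $M(q)$ for the number of solutions of \eqref{system} modulo $q$, the singular integral and series are
\[
\mathfrak I=\lim_{T\to\infty}\iint_{[-T,T]^2}\prod_{j=1}^s\int_{-1}^1e(\Lambda_jt^4)\d t\d\alpha\d\beta,
\qquad
\mathfrak S=\prod_p\lim_{h\to\infty}\frac{M(p^h)}{p^{h(s-2)}}.
\]
For \eqref{limit} to be plausible, every form in the pencil spanned by the two equations must involve many variables. One therefore imposes a lower bound on
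\[
q_0=\min_{(c,d)\in\Z^2\setminus\{(0,0)\}}\operatorname{card}\{j:ca_j+db_j\ne0\}.
\]

A method of Cook \cite{Cook}, combined with the modern form of Vinogradov's mean value theorem, yields \eqref{limit} for $s\ge29$ and $q_0\ge15$ (see \cite[\S1]{BW}). The main theorem of Br\"udern and Wooley \cite[Theorem 1.1]{BW} asserts that $s\ge26$ and $q_0\ge15$ suffice. Our aim is a simpler proof of their theorem, and the argument gives slightly more.

\begin{theorem}\label{main}
Let $s\ge26$ and $q_0\ge14$. Then the limits and the product defining $\mathfrak I$ and $\mathfrak S$ converge, and
\[
\mathscr N(P)=\mathfrak I\mathfrak SP^{s-8}+O(P^{s-8-1/2000}).
\]
\end{theorem}

We have not tried to optimise the error term. Nor do we treat the supplementary result \cite[Theorem 1.2]{BW} on certain pairs in $25$ variables.

It is observed in \cite[\S1]{BW} that the case $q_0=14$ entails progress on a single quartic equation, and it is indeed a one-dimensional estimate that shortens the proof. Put $\T=\mathbb R/\Z$ and
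\[
f(\alpha)=\sum_{|x|\le P}e(\alpha x^4).
\]
Let $\grM(Q)$ be the set of $\alpha\in\T$ such that $\|q\alpha\|\le QP^{-4}$ for some natural number $q\le Q$, and write $\grM=\grM(P^{4/3})$ and $\grm=\T\setminus\grM$.

\begin{theorem}\label{twenty}
One has
\[
\int_\grm|f(\alpha)|^{20}\d\alpha\ll P^{15-1/16+\eps}.
\]
\end{theorem}

With the exponent $15+\eps$ this is due to Wooley (see \cite{W12} and \cite[Lemma 3.1]{W16}). To our knowledge the additional saving is new. The work in \cite{BW} starts from Wooley's bound and develops the technique of \cite{BW15}, estimating cubic moments of the Fourier coefficients of powers of $|f|$. This calls for a large values analysis in three ranges, based on a lemma of Kawada and Wooley \cite{KW}, together with smoothed Farey dissections and a study of the differentiability of $|f|^u$. None of this is needed below, and neither is a pruning argument.

Our route is as follows. An elementary inequality in \S2 reduces matters, in essence, to the mean value of $|f(\alpha)f(\beta)|^{12}|f(\alpha+\beta)|^2$. By Weyl differencing and Schwarz's inequality, as in \S4, the contribution from $\alpha,\beta\in\grm$ is
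\[
\ll P\Big(\int_\grm|f|^{12}\Big)^2+P^{3+\eps}\int_\grm|f|^{20}.
\]
We require $o(P^{18})$, and Wooley's bound misses this only by a factor $P^\eps$. Thus any power saving in the twentieth moment is enough.

That saving is obtained in \S3, directly from Vinogradov's mean value theorem. Wooley averages over the translations $x=y+t$. We use all the substitutions $x=py+t$, with $p$ a prime of size $H=P^{1/16}$. Each prime provides a majorant for $|f|^{10}$ of period $1/p$. Different primes sample Vinogradov's integral at well separated points, so one application of the large sieve bounds all these majorants at once. Since a non-zero frequency of polynomial size is divisible by only $O(1)$ of the primes, we gain a factor of about $H$.

Several ingredients are borrowed. The translation average is that of \cite{W12}, and the use of the large sieve follows the account of Vinogradov's method in \cite[Chapter 5]{V}. A close relative of Lemma \ref{sieve} occurs in work of Hu \cite[\S\S3 and 4]{Hu}. Residue classes modulo primes were used by Ford \cite{Ford} to pass from Vinogradov's integral to moments of Weyl sums, and the pooling of many primes recalls Burgess's method \cite{Bu}. In \S4, the expansion in Fourier coefficients and the handling of mixed major and minor arcs follow \cite[\S6]{BW}, while the auxiliary polynomial $K$ is a device from Wooley's work on slim exceptional sets \cite{W03}. The proof itself quotes only the standard estimates listed in \S2.

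\medskip
{\em Notation}. Throughout, $P$ is large, and statements involving $\eps$ are asserted for every $\eps>0$. Implicit constants may depend on $\eps$, $s$ and the coefficients of the linear forms at hand. We write $e(z)=e^{2\pi iz}$, and $\|z\|$ for the distance from $z$ to $\Z$. The Fourier coefficients of a function $\Phi$ on $\T$ are $\widehat\Phi(n)=\int_\T\Phi(\alpha)e(-n\alpha)\d\alpha$.

\section{Preliminary inequalities}
We first list the results that we quote. Hua's lemma \cite[Lemma 2.5]{V} gives
\begin{equation}\label{hua}
\int_\T|f(\alpha)|^8\d\alpha\ll P^{5+\eps}.
\end{equation}
Weyl's inequality \cite[Lemma 2.4]{V}, with Dirichlet's approximation theorem, gives
\begin{equation}\label{weyl}
f(\alpha)\ll P^{1+\eps}Q^{-1/8}\qquad(1\le Q\le P,\ \alpha\notin\grM(Q)).
\end{equation}
Put $S(q,a)=q^{-1}\sum_{x=1}^qe(ax^4/q)$ and $v(\xi)=\int_{-1}^1e(\xi t^4)\d t$. By \cite[Theorems 4.1, 4.2 and 7.3]{V}, for all $q\in\mathbb N$, $a\in\Z$ and $\xi\in\mathbb R$ one has
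\begin{gather}
f(a/q+\xi P^{-4})=PS(q,a)v(\xi)+O\big(q^{1/2+\eps}(1+|\xi|)^{1/2}\big),\label{approx}\\
S(q,a)\ll(q,a)^{1/4}q^{-1/4},\qquad v(\xi)\ll(1+|\xi|)^{-1/4}.\label{Sv}
\end{gather}

Next, let $N\ge2$ be an integer. For $\bfgam\in\T^3$ and $\beta\in\T$, write
\[
F(\bfgam,\beta)=\sum_{|y|\le N}e(\gamma_1y+\gamma_2y^2+\gamma_3y^3+\beta y^4),\qquad
J(\beta)=\int_{\T^3}|F(\bfgam,\beta)|^{20}\d\bfgam.
\]
Vinogradov's mean value theorem in degree four (\cite[Theorem 1.1]{BDG}, or \cite[Corollary 1.3]{W19}) states that
\begin{equation}\label{vmvt}
\int_\T J(\beta)\d\beta\ll N^{10+\eps}.
\end{equation}
Call a finite family $\Gamma$ of points of $\T^3$ {\em well spaced} if any two of its members $\bfgam,\bfgam'$ satisfy $\|\gamma_i-\gamma_i'\|\ge N^{-i}$ for some $i\in\{1,2,3\}$. For such a family, and any trigonometric polynomial $T$ on $\T^3$ whose frequencies satisfy $|n_i|\le10N^i$, the large sieve \cite[Lemma 5.3]{V} gives
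\begin{equation}\label{ls}
\sum_{\bfgam\in\Gamma}|T(\bfgam)|^2\ll N^6\int_{\T^3}|T(\bfgam)|^2\d\bfgam.
\end{equation}

We need \eqref{ls} in a maximal form. Let $F^*(\bfgam,\beta)$ be the largest modulus of a sum obtained from $F(\bfgam,\beta)$ by restricting $y$ to a subinterval of $[-N,N]$.

\begin{lemma}\label{sieve}
Uniformly for $\beta\in\T$ and well spaced families $\Gamma$, one has
\[
\sum_{\bfgam\in\Gamma}F^*(\bfgam,\beta)^{20}\ll N^{6+\eps}J(\beta).
\]
\end{lemma}

\begin{proof}
Put $w(\theta)=\min\{2N+1,\|\theta\|^{-1}\}$, so that $\int_\T w\ll\log N$. Detecting the subinterval by orthogonality, and then applying H\"older's inequality, we obtain
\[
F^*(\bfgam,\beta)^{20}\ll(\log N)^{19}\int_\T|F(\bfgam+(\theta,0,0),\beta)|^{20}w(\theta)\d\theta.
\]
For each $\theta$, apply \eqref{ls} with $T(\bfgam)=F(\bfgam+(\theta,0,0),\beta)^{10}$.
\end{proof}

The next inequality disposes of the combinatorics of the coefficients. Write $i\sim j$ when $\Lambda_i$ and $\Lambda_j$ are proportional. The hypothesis $q_0\ge14$ says that for each $i$ there are at least $14$ indices $j$ with $j\not\sim i$.

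\begin{lemma}\label{product}
Suppose that $s\ge26$ and $q_0\ge14$. Then for $z_1,\ldots,z_s\in[0,1]$ one has
\[
z_1z_2\cdots z_s\le\sum_{i,j}(z_iz_j)^{14}+\sum_{i,j,k}(z_iz_j)^{12}z_k^2,
\]
where both sums run over pairwise inequivalent indices.
\end{lemma}

\begin{proof}
Choose $i$ with $z_i$ maximal, and then $j\not\sim i$ with $z_j$ maximal. Let their classes have $r$ and $r'$ elements, and put $c=s-r-r'$. Then $r+c\ge14$ and $r'+c\ge14$. If $c=0$, the product is at most $(z_iz_j)^{14}$. Otherwise, choose $k$ outside both classes with $z_k$ maximal. If $c=1$, the product is at most $(z_iz_j)^{13}z_k$, which is the geometric mean of two terms on the right. If $c\ge2$, then since $z_k\le z_j\le z_i$, it is at most
\[
z_i^rz_j^{r'+c-2}z_k^2\le z_i^{s-14}z_j^{12}z_k^2\le(z_iz_j)^{12}z_k^2.\qedhere
\]
\end{proof}

\section{Periodic majorants for Weyl sums}
In this section we prove Theorem \ref{twenty}. Put $H=P^{1/16}$ and $N=\lceil2P/H\rceil$. The letters $p$ and $p'$ here denote primes in $(H,2H]$.

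\begin{lemma}\label{majorant}
There are bounded measurable functions $G_p:\T\to[0,\infty)$ such that $G_p$ has period $1/p$, one has $|f|^{10}\le G_p$ on $\grm$, and
\[
\sum_p\int_\T G_p(\alpha)^2\d\alpha\ll HP^{15+\eps}.
\]
\end{lemma}

\begin{proof}
Let $f_{p,t}$ be the part of the sum $f$ in which $x\equiv t\pmod p$. Then $|f_{p,t}|$ has period $1/p$. For $0\le t\le P$, the substitution $x=py+t$ shows that
\begin{equation}\label{affine}
|f_{p,t}(\alpha)|\le F^*\big((4pt^3\alpha,\,6p^2t^2\alpha,\,4p^3t\alpha),\,p^4\alpha\big).
\end{equation}
Let $\grn$ be the set of $\beta\in\T$ with $\|m\beta\|>P^{-8/3}$ for all integers $m$ with $1\le m\le8HP$, and define
\[
G_p(\alpha)=\Big(|f_{p,0}(\alpha)|+\mathbf 1_\grn(p^4\alpha)\sum_{t=1}^{p-1}|f_{p,t}(\alpha)|\Big)^{10}.
\]
This function has period $1/p$. Since $8HPp^4\le128P^{21/16}\le P^{4/3}$, we have $p^4\alpha\in\grn$ whenever $\alpha\in\grm$. Hence $|f|^{10}\le G_p$ on $\grm$.

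Each residue class modulo $p$ has $\gg P/H$ representatives in $[1,P]$. By H\"older's inequality, therefore,
\begin{equation}\label{split}
\sum_p\int_\T G_p^2\ll\sum_p\int_\T|f_{p,0}|^{20}+H^{20}P^{-1}U,
\end{equation}
where
\[
U=\sum_p\sum_{\substack{1\le t\le P\\p\nmid t}}\int_\T\mathbf 1_\grn(p^4\alpha)|f_{p,t}(\alpha)|^{20}\d\alpha.
\]
By \eqref{affine}, Lemma \ref{sieve} with $\Gamma=\{\mathbf 0\}$, and \eqref{vmvt}, we have $\int_\T|f_{p,0}|^{20}\ll N^{16+\eps}\ll P^{15+\eps}$. So the first term on the right of \eqref{split} is acceptable.

Each integral in $U$ is $p$ times the corresponding integral over $[0,1/p)$. There we substitute $\alpha=(\beta+j)/p^4$, with $0\le\beta<1$ and $j\in\{0,1,\ldots,p^3-1\}$. By \eqref{affine},
\begin{equation}\label{U}
U\le H^{-3}\int_0^1\mathbf 1_\grn(\beta)\sum_{p,t,j}F^*(\bfgam_{p,t,j},\beta)^{20}\d\beta,
\end{equation}
where
\[
\bfgam_{p,t,j}=(\beta+j)\Big(\frac{4t^3}{p^3},\,\frac{6t^2}{p^2},\,\frac{4t}{p}\Big).
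\]

We claim that for each $\beta\in\grn$ the whole family of points $\bfgam_{p,t,j}$ is well spaced. Let $\bfgam$ and $\bfgam'$ belong to distinct triples $(p,t,j)$ and $(p',t',j')$. If $(p,t)=(p',t')$, then $\gamma_1-\gamma_1'=4t^3(j-j')/p^3$ is not an integer, because $p\nmid4t$ and $0<|j-j'|<p^3$. Hence
\[
\|\gamma_1-\gamma_1'\|\ge p^{-3}\ge N^{-1}.
\]
If $(p,t)\ne(p',t')$, then the reduced fractions $t/p$ and $t'/p'$ differ, and so $m=4(tp'-t'p)$ satisfies $1\le|m|\le8HP$. Moreover $pp'(\gamma_3-\gamma_3')\equiv m\beta\pmod1$. Since $\beta\in\grn$ and $H^5\le P^{1/3}$, it follows that
\[
\|\gamma_3-\gamma_3'\|\ge\frac{\|m\beta\|}{pp'}>\frac{P^{-8/3}}{4H^2}\ge\frac{H^3}{8P^3}\ge N^{-3}.
\]
This proves the claim. Applying Lemma \ref{sieve} and \eqref{vmvt} in \eqref{U}, we find that $U\ll H^{-3}N^{16+\eps}\ll H^{-19}P^{16+\eps}$. The lemma now follows from \eqref{split}.
\end{proof}

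\begin{proof}[The proof of Theorem \ref{twenty}]
Put $\Phi=\mathbf 1_\grm|f|^{10}$ and $I=\int_\T\Phi^2$. Since $\widehat G_p(n)=0$ unless $p\mid n$, Parseval's identity gives
\[
I\le\int_\T\Phi G_p=\sum_{n\in p\Z}\widehat\Phi(n)\overline{\widehat G_p(n)}.
\]
Sum over the $\gg H/\log H$ primes $p$. By Cauchy's inequality and Lemma \ref{majorant},
\begin{equation}\label{amplify}
H^2I^2\ll HP^{15+\eps}\sum_{n\in\Z}\omega(n)|\widehat\Phi(n)|^2,
\end{equation}
where $\omega(n)$ is the number of primes in $(H,2H]$ that divide $n$.

Trivially $\omega(n)\ll H$. By \eqref{hua} we have $\widehat\Phi(0)\ll P^{7+\eps}$, so the term $n=0$ in the last sum is $O(HP^{14+\eps})$. For $0<|n|\le P^{30}$ we have $\omega(n)\le480$, and these terms contribute $O(I)$. Finally, the set $\grm$ consists of $O(P^{8/3})$ intervals, and $|f|^{10}$ has derivative $O(P^{14})$. Integration by parts therefore gives $\widehat\Phi(n)\ll P^{14}/|n|$, and the terms with $|n|>P^{30}$ contribute $O(1)$. Thus \eqref{amplify} becomes
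\[
I^2\ll H^{-1}P^{15+\eps}I+P^{29+\eps}.
\]
Hence $I\ll H^{-1}P^{15+\eps}+P^{29/2+\eps}$, as required.
\end{proof}

\section{An entangled mean value}
From now on we fix $u=12-\frac1{10}$. We begin with the moments of a single Weyl sum.

\begin{lemma}\label{moments}
One has
\begin{align}
\int_\grm|f|^u&\ll P^{u-7/2},&\int_\grm|f|^{2u-4}&\ll P^{2u-9},\label{mom1}\\
\int_\grM|f|^u&\ll P^{u-4+\eps},&\int_\T|f|^{u+2}&\ll P^{u-2+\eps}.\label{mom2}
\end{align}
\end{lemma}

\begin{proof}
By H\"older's inequality, \eqref{hua} and Theorem \ref{twenty}, for $8\le w\le20$ we have
\[
\int_\grm|f|^w\ll P^{w-\sigma(w)+\eps},\qquad\text{where}\quad\sigma(w)=3+\tfrac{11}{64}(w-8).
\]
Here $\sigma(u)>7/2$, $\sigma(u+2)>4$ and $\sigma(2u-4)>5$. This gives \eqref{mom1}, and also the minor arc part of the second bound in \eqref{mom2}.

The set $\grM$ has measure $O(P^{-4/3})$, and each of its points has the form $\alpha=a/q+\xi P^{-4}$ with $(a,q)=1$ and $q(1+|\xi|)\le2P^{4/3}$. By \eqref{approx} and \eqref{Sv}, we then have $f(\alpha)\ll Pq^{-1/4}(1+|\xi|)^{-1/4}+P^{2/3+\eps}$. Hence
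\[
\int_\grM|f|^8\ll P^4\sum_{q\le P^{4/3}}q^{-1}+P^{16/3-4/3+\eps}\ll P^{4+\eps}.
\]
It follows that $\int_\grM|f|^w\ll P^{w-4+\eps}$ for $w\ge8$, which completes the proof.
\end{proof}

\begin{lemma}\label{sparse}
If $K$ is a trigonometric polynomial with $O(P^2)$ non-zero coefficients, then
\[
\int_\T|f|^4|K|^2\ll P^{3+\eps}\int_\T|K|^2.
\]
\end{lemma}

\begin{proof}
Weyl differencing twice gives $|f(\alpha)|^4\le(4P+1)\sum_nc(n)e(n\alpha)$, where $c(n)$ counts the integer solutions of
\[
hk\big(3(2x+h+k)^2+h^2+k^2\big)=n
\]
with $x$, $x+h$, $x+k$ and $x+h+k$ in $[-P,P]$. We have $c(0)\ll P^2$, and the divisor bound gives $c(n)\ll P^\eps$ for $n\ne0$. Hence
\[
\int_\T|f|^4|K|^2\ll P^3\sum_n|\widehat K(n)|^2+P^{1+\eps}\Big(\sum_n|\widehat K(n)|\Big)^2,
\]
and the lemma follows from Cauchy's inequality.
\end{proof}

\begin{theorem}\label{entangled}
Let $\mathrm M_1,\mathrm M_2$ be independent linear forms in $\alpha,\beta$ with integer coefficients. Then
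\begin{equation}\label{two}
\iint_{\T^2}|f(\mathrm M_1)f(\mathrm M_2)|^{u+2}\d\alpha\d\beta\ll P^{2u-4+\eps}.
\end{equation}
If $\mathrm M_3$ is a third such form, independent of each of $\mathrm M_1$ and $\mathrm M_2$, then
\begin{equation}\label{three}
\iint_{\T^2}|f(\mathrm M_1)f(\mathrm M_2)|^u|f(\mathrm M_3)|^2\d\alpha\d\beta\ll P^{2u-6+\eps}.
\end{equation}
\end{theorem}

\begin{proof}
A non-singular linear substitution with integer coefficients leaves integrals over $\T^2$ unchanged. So \eqref{two} follows from \eqref{mom2}. For the same reason, on substituting by the adjugate of the matrix of $\mathrm M_1,\mathrm M_2$, we may suppose in \eqref{three} that
\[
\mathrm M_1=D\alpha,\qquad\mathrm M_2=D\beta,\qquad\mathrm M_3=A\alpha+B\beta,
\]
with non-zero integers $A,B,D$. For every $\alpha$, H\"older's inequality gives
\[
\int_\T|f(D\beta)|^u|f(A\alpha+B\beta)|^2\d\beta\le\int_\T|f|^{u+2}.
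\]
Hence, by \eqref{mom2}, the points with $D\alpha\in\grM$ contribute $O(P^{2u-6+\eps})$ to \eqref{three}. By symmetry, so do those with $D\beta\in\grM$.

Put $\Psi=\mathbf 1_\grm|f|^u$, and let $\widehat\Psi$ vanish at non-integers. Let $\rho(n)$ count the solutions of $x^4-y^4=n$ with $|x|,|y|\le P$, so that $\rho(0)\ll P$, and $\rho(n)\ll P^\eps$ for $n\ne0$. On expanding $|f(\mathrm M_3)|^2$, we see that the remaining points contribute
\begin{equation}\label{fourier}
\sum_n\rho(n)\widehat\Psi(An/D)\widehat\Psi(Bn/D)\ll P\widehat\Psi(0)^2+P^\eps W,
\end{equation}
where $W=\sum_{z\in\mathscr Z}|\widehat\Psi(z)|^2$, and $\mathscr Z$ is the set of the $O(P^2)$ integers of the form $An/D$ or $Bn/D$ with $\rho(n)>0$. By \eqref{mom1}, we have $P\widehat\Psi(0)^2\ll P^{2u-6}$.

To bound $W$, put $K(\alpha)=\sum_{z\in\mathscr Z}\widehat\Psi(z)e(z\alpha)$. Then $W=\int_\T|K|^2=\int_\T\Psi\overline K$. By Schwarz's inequality, \eqref{mom1} and Lemma \ref{sparse},
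\[
W^2\le\Big(\int_\grm|f|^{2u-4}\Big)\Big(\int_\T|f|^4|K|^2\Big)\ll P^{2u-9}\cdot P^{3+\eps}W.
\]
Thus $W\ll P^{2u-6+\eps}$, and \eqref{three} follows from \eqref{fourier}.
\end{proof}

\section{The major arcs}
Assume henceforth the hypotheses of Theorem \ref{main}. By orthogonality,
\[
\mathscr N(P)=\iint_{\T^2}\mathscr F\d\alpha\d\beta,\qquad\text{where}\quad\mathscr F=f(\Lambda_1)\cdots f(\Lambda_s).
\]
Put $R=P^{1/8}$, and let $\mathfrak V\subset\T^2$ be the union of the disjoint boxes
\[
\{(a/q+\xi P^{-4},\,b/q+\eta P^{-4}):|\xi|,|\eta|\le R\}
\]
with $1\le a,b\le q\le R$ and $(q,a,b)=1$. Their treatment is routine, but we include it for completeness.

\begin{lemma}\label{major}
The limits and the product defining $\mathfrak I$ and $\mathfrak S$ converge, and
\[
\iint_{\mathfrak V}\mathscr F\d\alpha\d\beta=\mathfrak I\mathfrak SP^{s-8}+O(P^{s-8-1/16}).
\]
\end{lemma}

\begin{proof}
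Define
\[
\mathscr A(q)=\sum_{\substack{1\le a,b\le q\\(q,a,b)=1}}\prod_{j=1}^sS(q,\Lambda_j(a,b)),\qquad
V(\xi,\eta)=\prod_{j=1}^sv(\Lambda_j(\xi,\eta)).
\]
The set $\mathfrak V$ has measure $O(R^5P^{-8})$, and on it \eqref{approx} approximates each $f(\Lambda_j)$ with error $O(R^2)$. Hence
\begin{equation}\label{trunc}
\iint_{\mathfrak V}\mathscr F\d\alpha\d\beta=P^{s-8}\sum_{q\le R}\mathscr A(q)\iint_{[-R,R]^2}V\d\xi\d\eta+O(P^{s-9}R^7).
\end{equation}

Given $(\xi,\eta)$, choose $i$ with $|\Lambda_i(\xi,\eta)|$ minimal. For each $j\not\sim i$ we have $|\xi|+|\eta|\ll|\Lambda_i|+|\Lambda_j|\le2|\Lambda_j|$. There are at least $14$ such $j$, so \eqref{Sv} gives
\[
V(\xi,\eta)\ll(1+|\xi|+|\eta|)^{-7/2}.
\]
Thus $\mathfrak I$ converges absolutely, and the integral of $V$ in \eqref{trunc} is $\mathfrak I+O(R^{-3/2})$.

Next, let $\Delta$ be the product of the non-zero numbers $|a_ib_j-a_jb_i|$, and suppose that $(q,a,b)=1$. For a prime power $p^h$ exactly dividing $q$, choose $i$ with $(p^h,\Lambda_i(a,b))$ maximal. If $j\not\sim i$, then $(p^h,\Lambda_j(a,b))$ divides both $\Lambda_i(a,b)$ and $\Lambda_j(a,b)$. It therefore divides $\Delta a$, $\Delta b$ and $q$, and hence divides $\Delta$. It follows that $\prod_j(q,\Lambda_j(a,b))\le\Delta^{14}q^{s-14}$, and \eqref{Sv} gives $\mathscr A(q)\ll q^{2-14/4}=q^{-3/2}$. The function $\mathscr A$ is multiplicative by the Chinese remainder theorem, and orthogonality shows that
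\[
\mathscr A(1)+\mathscr A(p)+\ldots+\mathscr A(p^h)=p^{h(2-s)}M(p^h).
\]
So $\mathfrak S$ converges absolutely to $\sum_q\mathscr A(q)$, and the sum in \eqref{trunc} is $\mathfrak S+O(R^{-1/2})$. The lemma follows.
\end{proof}

\section{The proof of Theorem \ref{main}}
It remains to estimate the contribution of $\mathfrak v=\T^2\setminus\mathfrak V$. Let $i\not\sim j$, and suppose that $\Lambda_i(\alpha,\beta)$ and $\Lambda_j(\alpha,\beta)$ both lie in $\grM(P^{1/20})$, with associated denominators $q'$ and $q''$. Then $q=|a_ib_j-a_jb_i|q'q''$ satisfies
\[
q\ll P^{1/10}\qquad\text{and}\qquad\|q\alpha\|+\|q\beta\|\ll P^{1/10-4},
\]
and so $(\alpha,\beta)\in\mathfrak V$. Now put $z_j=|f(\Lambda_j)|/(2P+1)\in[0,1]$. By \eqref{weyl}, we conclude that throughout $\mathfrak v$ one has
\[
z_iz_j\ll P^{\eps-1/160}\qquad(i\not\sim j).
\]
Apply Lemma \ref{product}, and use this bound on a factor $(z_iz_j)^{1/10}$ of each term. We obtain
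\[
\iint_{\mathfrak v}|\mathscr F|\ll P^{s-1/1600+\eps}\Big(\sum_{i,j}\iint_{\T^2}(z_iz_j)^{u+2}+\sum_{i,j,k}\iint_{\T^2}(z_iz_j)^uz_k^2\Big),
\]
the indices in each sum being pairwise inequivalent. By Theorem \ref{entangled}, every integral on the right is $O(P^{\eps-8})$. Thus $\mathfrak v$ contributes $O(P^{s-8-1/2000})$ to $\mathscr N(P)$, and together with Lemma \ref{major} this proves Theorem \ref{main}.\qed

\end{document}
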